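\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\bl}{\mathsf{bl}}
\newcommand{\mir}{\mathsf{mir}}
\newcommand{\dbl}{\mathsf{dbl}}
\newcommand{\eps}{\varepsilon}

\title{On the Query Complexity of First-Order Properties\\ in Bounded-Degree Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adler, K\"ohler and Peng found a first-order (FO) property of bounded-degree graphs that cannot be tested with constantly many queries, and asked whether sublinearly many queries always suffice. We show that they do not. A single $\forall^*\exists^*$-sentence defines a property of graphs of maximum degree $3$ that requires $\Omega(n)$ queries for every large $n$, even for adaptive testers with two-sided error. Both the lower bound and the degree are optimal.

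We then classify all quantifier prefixes over relational structures of bounded degree. Sentences with prefix $\exists^*\forall^*$, $\exists^*\forall\exists$ or $\exists^*\forall\exists\exists$ are testable with constantly many queries. Every other prefix admits a sentence that requires $\Omega(n)$ queries.
\end{abstract}

\section{Introduction}

In the bounded-degree model of Goldreich and Ron~\cite{GR02}, a tester inspects the adjacency lists of an $n$-vertex graph of maximum degree $d$. It has to tell graphs with a property $P$ from graphs that need more than $\eps dn$ edge modifications to acquire $P$. The property is \emph{testable} if the number of queries can be made independent of $n$. Adler and Harwath~\cite{AH18} extended the model to relational structures and asked whether all FO properties are testable.

Adler, K\"ohler and Peng~\cite{AKP21} proved that all properties in $\Sigma_2$ (prefix $\exists^*\forall^*$) are testable, and that some property in $\Pi_2$ (prefix $\forall^*\exists^*$) is not. They later lowered the degree bound to $3$ and made the property \emph{GSF-local}, that is, definable by forbidding marked subgraphs in the sense of~\cite{GR11}; see~\cite{AKP24}. Their argument gives no explicit growth rate, and they left open whether every FO property has a sublinear tester. The best explicit lower bound known to us is due to Goldreich~\cite{Gol24}. It is quadruple-logarithmic in $n$, and logarithmic if the tester is not told $n$.

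Call a property \emph{maximally hard} if there are $\eps,c>0$ such that, for all sufficiently large $n$, every $\eps$-tester for inputs of size $n$ makes at least $cn$ queries. Testers may be adaptive and non-uniform and may have two-sided error. Reading the whole input takes $O(n)$ queries, so such a property has query complexity $\Theta(n)$.

\begin{theorem}\label{thm:graphs}
There is a $\Pi_2$-sentence in the language of graphs that defines, for every $d\ge3$, a maximally hard property of simple graphs of maximum degree at most $d$. This property is given by finitely many forbidden neighbourhood types, and so it is GSF-local.
\end{theorem}

For $d\le2$ all graph properties are testable~\cite{NS13}, so the degree cannot be lowered. Our second theorem locates the boundary inside the prefix hierarchy exactly. Equality is allowed in all sentences.

\begin{theorem}\label{thm:prefix}
Let $w\in\{\exists,\forall\}^*$ be a quantifier prefix.
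\begin{enumerate}
\item If $w$ has the form $\exists^*\forall^*$, $\exists^*\forall\exists$ or $\exists^*\forall\exists\exists$, then every sentence with prefix $w$ defines a testable property, for every finite relational signature and every degree bound.
\item Otherwise there are a signature of unary and binary relations, a degree bound, and a sentence with prefix $w$ that defines a maximally hard property.
\end{enumerate}
\end{theorem}

The case $\exists^*\forall^*$ is the theorem of~\cite{AKP21}. We prove the other cases here.

\paragraph{Our techniques}
Our hard properties say that an expander carries two codewords with disjoint supports. The code is defined by local checks, so FO can express this. A single common position violates the sentence at only a few elements, but it cannot be removed without changing a constant fraction of the labels. Detecting it amounts to solving set disjointness.

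It remains to exclude repairs that change the graph itself. For Theorem~\ref{thm:graphs} we replace the zig-zag construction of~\cite{AKP21} by finite actions of $\SL_3(\mathbb Z)$. They are locally definable because the group is finitely presented, and they are rigid because it has property~(T). The same actions handle the prefixes $\forall\exists\exists\exists$ and $\forall\forall\exists$. The prefix $\forall\exists\forall$ provides only one successor per element. There we let a two-head automaton trace out a monotone expander, and rigidity comes from the linear order.

For the prefix $\exists^*\forall\exists\exists$, each element is responsible for just one triple. So few triples can be taken apart along a graph and glued together again, and this repairs $m$ violations with $O(m+1)$ modifications.

\paragraph{Other related work}
Linear lower bounds are known for $3$-colourability~\cite{BOT02}, which is not FO definable, and for string properties defined by suitably chosen 3CNF formulas, one for each length~\cite{BHR05}. We use the expander codes of Sipser and Spielman~\cite{SS96} and the communication method of Blais, Brody and Matulef~\cite{BBM12}; for its combination with codes see~\cite{Gol13}. Our rigidity argument for group actions is adapted from Becker and Lubotzky~\cite{BL20}. Becker, Lubotzky and Mosheiff~\cite{BLM} showed that expansion rules out constant-query testing of relations between permutations. Regluing pieces according to a nearby solution of a linear system is also the idea behind the stability of virtually free groups~\cite{LL23}. In the dense model, prefix classes were studied in~\cite{AFKS00,JZ12}. There the whole class $\exists^*\forall\exists^*$ is testable~\cite{JZ12}, so by Theorem~\ref{thm:prefix} the two models have different boundaries.

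\paragraph{Structure of the paper}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:code} contains the code and the reduction from disjointness. Section~\ref{sec:group} proves Theorem~\ref{thm:graphs} and treats $\forall\exists\exists\exists$ and $\forall\forall\exists$. Section~\ref{sec:aea} treats $\forall\exists\forall$. Section~\ref{sec:test} gives the tester and completes the proof of Theorem~\ref{thm:prefix}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The bounded-degree model}
We write $[n]=\{0,\dots,n-1\}$. Signatures are finite and relational, with positive arities. The \emph{degree} of an element is the number of tuples that contain it, counted over all relations. The class of structures of maximum degree at most $d$ is $C_d$. A query names an element $v$, a relation and an index $i$, and returns the $i$-th tuple of that relation containing $v$, if there is one. In our hard instances tuples are listed lexicographically.

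A structure with $n$ elements is \emph{$\eps$-far} from an isomorphism-closed property $P\subseteq C_d$ if it differs in more than $\eps dn$ tuples from every member of $P$ on the same universe. An \emph{$\eps$-tester} is given $n$. With probability at least $2/3$ it accepts if the input is in $P$, and rejects if the input is $\eps$-far from $P$. For simple graphs, read edges for tuples. Distance and connectivity in a structure refer to its Gaifman graph.

\subsection{Expansion}
A \emph{frame} is a finite set $X$ with partial injections $f_1,\dots,f_k$ from $X$ to $X$. For $Z\subseteq X$, let $\partial Z$ be the number of pairs $(x,j)$ with $x\in\dom f_j$ such that exactly one of $x,f_j(x)$ is in $Z$. The frame is an \emph{$h$-expander} if $\partial Z\ge h|Z|$ whenever $|Z|\le|X|/2$.

\begin{lemma}\label{lem:majority}
For all $k$ and $h,\gamma>0$ there is $\eta>0$ with the following property. In an $h$-expander with $k$ maps, let $|U|\ge(1-\eta)|X|$. Colour $U$ so that $x$ and $f_j(x)$ have the same colour whenever both lie in $U$. Then some colour class has at least $(1-\gamma)|X|$ points.
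\end{lemma}
\begin{proof}
Regard $X\setminus U$ as one more class. At most $2k\eta|X|$ pairs $(x,j)$ join different classes. If no class has more than $|X|/2$ points, then summing over the classes gives $h\le4k\eta$. So for small $\eta$ some class inside $U$ has more than $|X|/2$ points. Its complement has at most $2k\eta|X|/h$ points.
\end{proof}

\section{Locally checkable labellings of expanders}\label{sec:code}

A \emph{rule set} over a finite alphabet $\Lambda$ consists of relations $R_j\subseteq\Lambda^2$ and sets $\Lambda_j^+,\Lambda_j^-\subseteq\Lambda$ for $1\le j\le k$, together with a set of forbidden letters, called \emph{clashes}. A labelling $\mu\colon X\to\Lambda$ of a frame is \emph{legal} if, for all $j$,
\begin{itemize}
\item $(\mu(x),\mu(f_jx))\in R_j$ for $x\in\dom f_j$;
\item $\mu(x)\in\Lambda_j^+$ for $x\notin\dom f_j$, and $\mu(x)\in\Lambda_j^-$ for $x\notin\ran f_j$.
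\end{itemize}
It is \emph{valid} if it is legal and uses no clash.

\begin{lemma}\label{lem:code}
For all $k$ and $h>0$ there is a rule set over an alphabet $\Lambda=\Lambda_0\times\Lambda_0$ with the following property. On every $h$-expander $X$ with $k$ maps there are functions $\alpha_a,\beta_b\colon X\to\Lambda_0$, indexed by subsets $a,b\subseteq[|X|]$, such that $\mu_{a,b}:=(\alpha_a,\beta_b)$ satisfies:
\begin{enumerate}
\item if $a\cap b=\emptyset$, then $\mu_{a,b}$ is valid;
\item otherwise every valid labelling differs from $\mu_{a,b}$ in at least $|X|/400$ points.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y=X\times\{0,1\}$. Let $g_0$ be the involution of $Y$ that flips the second coordinate. For $1\le j\le k$, let $g_j$ exchange $(x,0)$ with $(f_jx,1)$ for each $x\in\dom f_j$ and fix all other points. Add $k+1$ copies of the identity, and let $Q$ be the average of these $2k+2$ permutation matrices.

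Let $Z\subseteq Y$ with $|Z|\le|Y|/2$, and let $X_i$ be the set of $x$ with exactly $i$ copies in $Z$. The number of edges of the involutions that leave $Z$ is at least $|X_1|$ and at least $h|X_2|-2k|X_1|$. It is therefore $\Omega(|Z|)$. Since $Q$ is positive semidefinite, Cheeger's inequality~\cite{HLW06} bounds its norm on functions of sum zero by some $\theta=\theta(k,h)<1$.

\emph{The code.} Choose $t$ so large that $\theta^t\le1/400$ and that, for $D=(2k+2)^t$, there is a linear code $K_0\subseteq\mathbb F_2^D$ of dimension at least $7D/8$ and distance at least $D/100$. Such a code exists by the Gilbert--Varshamov bound. Index the coordinates by the set $W$ of sequences of $t$ indices of involutions. A pair $(y,w)\in Y\times W$ defines the walk $y_0=y$, $y_i=g_{w_i}y_{i-1}$. For given $i$, $w$ and $y'$, exactly one walk with sequence $w$ has $y_i=y'$.

Let $K\subseteq\mathbb F_2^{Y\times W}$ consist of the assignments of bits to walks such that, for every $y$, the walks starting at $y$ carry a word of $K_0$, and so do the walks ending at $y$. With $m=|Y|D$ we have $\dim K\ge m-2|Y|D/8=3m/4$.

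For a non-zero word of $K$, let $Z$ be the set of endpoints of walks with bit $1$. There are at least $|Z|D/200$ such walks. The number of walks with both ends in $Z$ is
\[
D\langle 1_Z,Q^t1_Z\rangle\le D\bigl(|Z|^2/|Y|+\theta^t|Z|\bigr).
\]
Hence $|Z|\ge|Y|/400$.

\emph{The labels.} Given a word of $K$, let $M_y(i,w)$ be the bit of the walk with sequence $w$ whose $i$-th point is $y$, for $0\le i\le t$. A family of matrices $(M_y)$ arises in this way exactly if rows $0$ and $t$ of each $M_y$ lie in $K_0$ and
\[
M_{g_{w_i}y}(i,w)=M_y(i-1,w)\qquad\text{for all $y$, $w$ and $1\le i\le t$.}
\]
Label $x$ by $(M_{(x,0)},M_{(x,1)})$. The conditions on rows, on $g_0$ and on the identities restrict single labels, and they define $\Lambda_0$. The conditions on $g_j$ have the form $R_j$ at moved points and $\Lambda_j^\pm$ at fixed points. Impose them on both components of $\Lambda=\Lambda_0^2$. Legal labellings then correspond to pairs of words of $K$, and two distinct ones differ in at least $|X|/400$ points. Call a letter a clash if its two components have a $1$ in the same place of a row $0$. Thus a clash occurs exactly if the supports of the two words meet.

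\emph{The instances.} Let $I$ be a set of coordinates such that $K$ projects bijectively onto $\mathbb F_2^I$. The subcode $K'$ of words vanishing outside $I$ has dimension at least $2\dim K-m\ge m/2\ge|X|$. So $K'$ projects onto $\mathbb F_2^J$ for some $J\subseteq I$ of size $|X|$, which we identify with $[|X|]$. Let $\alpha_a$ come from a word of $K'$ whose restriction to $J$ is $1_a$. Let $\beta_b$ come from the word of $K$ whose restriction to $I$ is $1_b$. Their supports meet exactly in $a\cap b$, and both assertions follow.
\end{proof}

\begin{lemma}\label{lem:reduction}
Let $P\subseteq C_d$ and $\eps>0$. Suppose that for every large $n$ there are a frame $X$ as in Lemma~\ref{lem:code} with $|X|=\Omega(n)$ and structures $\A_{a,b}\in C_d$ on $[n]$ such that:
\begin{enumerate}
\item the answer to each query is determined by the query and the value of $\mu_{a,b}$ at one point, which depends only on the query;
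\item $\A_{a,b}\in P$ if $a\cap b=\emptyset$, and $\A_{a,b}$ is $\eps$-far from $P$ otherwise.
\end{enumerate}
Then $P$ is maximally hard.
\end{lemma}
\begin{proof}
Alice holds $a$ and Bob holds $b$. They run a tester with shared randomness, and answer each query by exchanging $\alpha_a(x)$ and $\beta_b(x)$ for the relevant $x$. A tester with $q$ queries thus decides whether $a\cap b=\emptyset$ with $O(q)$ bits and error at most $1/3$. This task requires $\Omega(|X|)$ bits~\cite{KS92,Raz92}.
\end{proof}

\section{On the hardness of $\Pi_2$-properties}\label{sec:group}

The group $\Gamma=\SL_3(\mathbb Z)$ is finitely presented and has property~(T); see~\cite{BHV08} for the latter. Let $S$ consist of the non-trivial elements of a ball in $\Gamma$ whose radius is at least the length of every relator. Then $\Gamma$ is presented on $S$ by the relations $s^{-1}s=1$ together with all relations $ts=u$ that hold among elements $s,t,u\in S$.

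Property~(T) gives $\kappa>0$ such that $\sum_{s\in S}\|sv-v\|^2\ge\kappa\|v-\bar v\|^2$ in every unitary representation, where $\bar v$ is the projection of $v$ to the invariant vectors. For a subset $F$ of a finite $\Gamma$-set this reads
\begin{equation}\label{eq:T}
\sum_{s\in S}|sF\triangle F|\ \ge\ \kappa\sum_{\text{orbits }O}|F\cap O|\Bigl(1-\frac{|F\cap O|}{|O|}\Bigr).
\end{equation}
In particular, a transitive $\Gamma$-set with the maps $x\mapsto sx$ is a $(\kappa/2)$-expander. Fix the rule set of Lemma~\ref{lem:code} for these frames. All maps are bijections, so only the relations $R_s$ and the clashes matter. A \emph{valid action} is a finite $\Gamma$-set with a valid labelling.

\begin{lemma}\label{lem:rigid}
There is $\eta>0$ with the following property. Let $X$ be a finite transitive $\Gamma$-set, let $(X',\mu')$ be a valid action, and let $U\subseteq X$ with $|U|\ge(1-\eta)|X|$. Suppose that $\pi\colon U\to X'$ satisfies $\mu'(\pi x)=\mu_{a,b}(x)$ on $U$, and $\pi(sx)=s\pi(x)$ whenever $s\in S$ and $x,sx\in U$. Then $a\cap b=\emptyset$.
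\end{lemma}
\begin{proof}
Let $N=|X|$, and choose $\eta\le1/2$ so that $\gamma:=2|S|\eta/\kappa<1/800$. Let $F\subseteq X\times X'$ be the graph of $\pi$. Under the diagonal action $|sF\triangle F|\le2\eta N$, so the sum over orbits in~\eqref{eq:T} is at most $\gamma N$.

If $F$ filled at most half of every orbit, this sum would be at least $|F|/2\ge N/4$. So some orbit $O$ has $|F\cap O|>|O|/2$, whence $|O|<2N$. As $O$ projects equivariantly onto $X$, its size is a multiple of $N$. Thus $|O|=N$, and $O$ is the graph of an equivariant map $\rho\colon X\to X'$.

The term of $O$ in the sum is at least $(N-|F\cap O|)/2$. So $\rho$ agrees with $\pi$ on all but $2\gamma N<N/400$ points of $X$. The labelling $\mu'\circ\rho$ is valid, and Lemma~\ref{lem:code} gives $a\cap b=\emptyset$.
\end{proof}

We use $X=\SL_3(\mathbb F_p)$ with left multiplication. This action is transitive, and $p^8/2\le|X|\le p^8$. For large $p$ the points $sx$, $s\in S\cup\{1\}$, are distinct. Each encoding below uses a fixed number of elements per point. By Bertrand's postulate, for every large $n$ we can choose $p$ so that $|X|=\Omega(n)$ and the encoding has at most $n$ elements. We pad it to size $n$ with elements that lie in no tuple.

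\subsection{Simple graphs}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Write $S=\{s_1,\dots,s_k\}$ and $\Lambda=\{1,\dots,L\}$. A \emph{diamond} is $K_4$ minus an edge, and its \emph{tips} are its two vertices of degree $2$. The \emph{gadget} $H_\ell$ for $\ell\in\Lambda$ has $2k$ \emph{ports}, numbered cyclically. Port $i$ is joined to port $i+1$ through a chain of $n_i$ diamonds, connected in series by edges at their tips. Here
\[
n_i=i\quad(1\le i\le2k-2),\qquad n_{2k-1}=2k+\ell,\qquad n_{2k}=2k+2L+1-\ell.
\]
All gadgets have the same numbers of vertices and edges. The $n_i$ are distinct, so a gadget determines its letter and the numbering of its ports. Ports have degree $2$ in the gadget, and all other vertices have degree $3$.

The sentence $\psi$ says that the maximum degree is at most $3$ and that every non-isolated vertex lies in a copy $H$ of a gadget, as a subgraph, such that:
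\begin{enumerate}
\item for $1\le j\le k$, port $j$ of $H$ is adjacent to port $k+j$ of some copy of a gadget, called the $s_j$-neighbour of $H$, and port $k+j$ of $H$ is adjacent to port $j$ of some copy;
\item the letter of $H$ is not a clash, and it is $R_s$-related to the letter of its $s$-neighbour for each $s\in S$;
\item following neighbours from $H$ along any defining relator of $\Gamma$ leads back to $H$.
\end{enumerate}
The degree condition is universal. The rest has the form $\forall x\forall y\,(E(x,y)\to\exists\bar z\,\chi)$ with $\chi$ quantifier-free. So $\psi$ is in $\Pi_2$. Whether a vertex meets these conditions depends only on a ball of fixed radius around it, which gives the last assertion of the theorem.

\begin{claim}
In a model of $\psi$, distinct copies of gadgets are disjoint, and the copies form a valid action.
\end{claim}
\begin{proof}
In a graph of maximum degree $3$, the ports of a copy lie in no triangle, while its other vertices do. Delete all edges both of whose ends lie in no triangle. Every copy survives, and a copy satisfying~(1) becomes a connected component. Every copy meets a copy satisfying (1)--(3), so it is contained in that copy and therefore equal to it. Neighbours are thus unique. By~(3) they define an action of $\Gamma$, and by~(2) its labelling is valid.
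\end{proof}

Let $G_{a,b}$ have a gadget $H_{\mu_{a,b}(x)}$ for each $x\in X$, with port $j$ of $x$ joined to port $k+j$ of $s_jx$. Give each gadget a fixed range of vertex names, with the ports first. Then the first condition of Lemma~\ref{lem:reduction} holds, and $G_{a,b}\models\psi$ if $a\cap b=\emptyset$.

Suppose that a model differs from $G_{a,b}$ in at most $\eps dn$ edges. Let $U$ be the set of points whose gadgets meet no modified edge. For small $\eps$ we have $|X\setminus U|\le2\eps dn\le\eta|X|$. Sending each $x\in U$ to its gadget in the model gives a map as in Lemma~\ref{lem:rigid}, so $a\cap b=\emptyset$. Now apply Lemma~\ref{lem:reduction}.
\end{proof}

\subsection{The prefixes $\forall\exists\exists\exists$ and $\forall\forall\exists$}

\begin{proposition}\label{prop:short}
Each of the prefixes $\forall\exists\exists\exists$ and $\forall\forall\exists$ admits a sentence with unary and binary relations that defines a maximally hard property on some $C_d$.
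\end{proposition}
\begin{proof}
A \emph{kind} specifies exactly which unary relations hold at an element. There is a kind of \emph{point} for each letter, there are several kinds of \emph{helpers}, and \emph{padding} elements satisfy no unary relation. Dummy unary relations use up part of the degree bound. So, for large enough $d$, we can prescribe the \emph{capacity} of each kind of point or helper, that is, the largest number of binary tuples in which it can lie. Both sentences require every element to have one of these kinds, and they forbid points whose letter is a clash.

There is a binary relation $E_s$ for each $s\in S$. Let $\rho_s(x,y)$ say that $x\ne y$ are points with $R_s$-related letters and that $E_s(x,y)\wedge E_{s^{-1}}(y,x)$ holds. Let $\mathcal T$ be the set of triples $\tau=(s,t,u)\in S^3$ with $ts=u$, and let
\[
\Delta_\tau(x,y,z):=E_s(x,y)\wedge E_t(y,z)\wedge E_u(x,z).
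\]
Suppose that every point $x$ has witnesses for all $\rho_s$ and $\Delta_\tau$, and has only one outgoing tuple in each $E_s$. Then the points form a valid action. We enforce this in two ways. In both encodings $\A_{a,b}$, the points are the elements of $X$, labelled by $\mu_{a,b}$, and $E_s=\{(x,sx):x\in X\}$.

\emph{The prefix $\forall\exists\exists\exists$.} List the formulas $\rho_s$ and $\Delta_\tau$ as $\zeta_1,\dots,\zeta_m$. Use helpers of kinds $H_i$ and $T_i$, for $1\le i\le m$, with capacity $1$. Points have capacity $2m+2|S|$. A further binary relation \emph{attaches} helpers to points. The sentence demands at most three witnesses for each element $x$:
\begin{itemize}
\item if $x$ is a point, an $H_1$-helper attached to $x$;
\item if $x$ is an $H_i$-helper, a point $v$ to which $x$ is attached, a $T_i$-helper attached to $v$, and, if $i<m$, an $H_{i+1}$-helper attached to $v$;
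\item if $x$ is a $T_i$-helper, a point $v$ to which $x$ is attached, and $y,z$ with $\zeta_i(v,y,z)$.
\end{itemize}
A helper is attached to at most one point. By induction on $i$, every point of a model has helpers of all $2m$ kinds and witnesses for all $\zeta_i$. The helpers and the witnesses for the $\rho_s$ exhaust its capacity, so its outgoing $E_s$-tuples are unique. In $\A_{a,b}$ each point gets $2m$ helpers of its own, one of each kind.

\emph{The prefix $\forall\forall\exists$.} Use a kind of $\tau$-helper of capacity $3$ and binary relations $A_{\tau,1},A_{\tau,2},A_{\tau,3}$ for each $\tau\in\mathcal T$. Points have capacity $2|S|+3|\mathcal T|$. Let $\zeta_1(x,y),\dots,\zeta_m(x,y)$ now list the formulas $\rho_s(x,y)$ and the formulas ``$y$ is a $\tau$-helper and $A_{\tau,i}(y,x)$''. The sentence says that for all $x,y$ there is $z$ satisfying the following implications. If $x$ is a point, then
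\[
x=y\to\zeta_1(x,z),\qquad \zeta_i(x,y)\to\zeta_{i+1}(x,z)\quad(i<m).
\]
If $x$ is a $\tau$-helper with $\tau=(s,t,u)$, then
\begin{align*}
A_{\tau,1}(x,y)&\to A_{\tau,2}(x,z)\wedge E_s(y,z),\\
A_{\tau,2}(x,y)&\to A_{\tau,3}(x,z)\wedge E_t(y,z),\\
A_{\tau,3}(x,y)&\to A_{\tau,1}(x,z)\wedge E_u(z,y).
\end{align*}
In a model, each point $v$ has witnesses for all $\zeta_i$, and these exhaust its capacity. Apply the last three implications in turn to a $\tau$-helper $x$ with $A_{\tau,1}(x,v)$. As $x$ has capacity $3$, the third witness is $v$. This gives witnesses for $\Delta_\tau$ at $v$.

In $\A_{a,b}$ there is one helper for each pair $(v,\tau)$, joined to $v$, $sv$ and $uv$ by the three relations. Every pair $(x,y)$ triggers at most one implication, so one witness $z$ suffices.

\emph{The lower bound.} In both cases $\A_{a,b}$ is a model if $a\cap b=\emptyset$, and only the unary tuples of points depend on $(a,b)$. Suppose that a model differs from $\A_{a,b}$ in at most $\eps dn$ tuples, with $\eps$ small. Lemma~\ref{lem:rigid} applies to the identity map on the points that lie in no modified tuple, and gives $a\cap b=\emptyset$. Lemma~\ref{lem:reduction} completes the proof.
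\end{proof}

\section{On the hardness of the prefix $\forall\exists\forall$}\label{sec:aea}

\begin{proposition}\label{prop:aea}
Some $\forall\exists\forall$-sentence with unary and binary relations defines a maximally hard property on some $C_d$.
\end{proposition}

The rest of this section proves the proposition.

\subsection{Two-head automata}
A \emph{word} is a finite set with a permutation $\nu$ and a letter at each position, so it is a union of cyclic words. A \emph{configuration} of a two-head automaton is a triple $(q,u,v)$ of a state and two positions. Depending on $q$ and the letters at $u$ and $v$, the automaton stops, or it changes state and moves one head by $\nu$ or $\nu^{-1}$. Some combinations of a state and two letters are also declared \emph{rejecting}. Each letter has a set of start states, and $(q,u,u)$ is \emph{initial} if $q$ is a start state of the letter at $u$. A \emph{certificate} is a set of configurations that contains the initial ones, is closed under transitions, and contains no rejecting one.

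Words with a certificate, together with letterless padding elements, are described by a $\forall x\exists y\forall z$-sentence. Use a unary relation for each letter, a binary relation $\mathrm{Succ}$, and a binary relation $Q_q$ for each state. The sentence says that $x$ has at most one letter. If it has one, then so does $y$, we have $\mathrm{Succ}(x,y)$, and every $z$ with a letter satisfies
\[
\mathrm{Succ}(x,z)\to z=y,\qquad \mathrm{Succ}(z,y)\to z=x.
\]
Thus $y=\nu(x)$ for a permutation $\nu$. Each transition is an implication, guarded by letters, of one of the forms
\[
Q_q(x,z)\to Q_{q'}(y,z),\quad Q_q(y,z)\to Q_{q'}(x,z),\quad Q_q(z,x)\to Q_{q'}(z,y),\quad Q_q(z,y)\to Q_{q'}(z,x).
\]
Initial and rejecting configurations are conditions on $x$ and $z$. To keep the degree of our instances bounded, we must ensure that each position occurs in only $O(1)$ of the configurations reached.

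\subsection{A monotone expander}
We use the following theorem of Bourgain and Yehudayoff~\cite[Theorem~4]{BY13}; see also~\cite{BISG17}. There are finitely many matrices $g\in\SL_2(\mathbb Q)$, acting as M\"obius maps, and a constant $c>0$ such that
\begin{equation}\label{eq:BY}
\Bigl|[0,1]\cap\bigcup_g gZ\Bigr|\ge(1+c)|Z|\qquad\text{for all measurable }Z\subseteq[0,1]\text{ with }|Z|\le\tfrac12.
\end{equation}

\begin{lemma}\label{lem:monotone}
There are $k$ and $h>0$ such that, for every large $B$, there are strictly increasing partial maps $f_0,\dots,f_k$ on $[B]$ that form an $h$-expander. Consecutive elements of each domain and each range are at distance $O(1)$. The least and greatest elements of these sets, and membership in them, are computable in time polylogarithmic in $B$.
\end{lemma}
\begin{proof}
Each set $[0,1]\cap g^{-1}[0,1]$ is a union of at most two closed intervals with rational endpoints. Restricting to the non-degenerate ones gives maps $\psi_j\colon[u_j,v_j]\to[0,1]$, for $1\le j\le k$, with $1/K\le\psi_j'\le K$ for some integer $K$. Let $f_0(I)=I+1$ for $I<B-1$, and let
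\[
f_j(I)=\lfloor B\psi_j(I/B)\rfloor\qquad\text{if $K$ divides $I$ and }u_j\le I/B<v_j.
\]
These maps are strictly increasing and have bounded gaps. The computations use rational arithmetic and binary search.

Let $Z\subseteq[B]$ with $|Z|\le B/2$, and apply~\eqref{eq:BY} to $\bigcup_{I\in Z}[I/B,(I+1)/B)$. For some $j$, there are $\Omega(|Z|)$ elements $I\in Z$ whose interval contains a point $t$ with $J:=\lfloor B\psi_j(t)\rfloor\in[B]\setminus Z$. For each of them take $I'\in\dom f_j$ within distance $O(1)$ of $I$. Then $f_j(I')$ is within distance $O(1)$ of $J$. The path from $I$ to $I'$ along $f_0$-edges, then to $f_j(I')$, and then to $J$ along $f_0$-edges, leaves $Z$. Each edge lies on $O(1)$ of these paths. Hence $\partial Z=\Omega(|Z|)$.
\end{proof}

Let $T$ be a large power of $2$, and put $B=T^2$ and $N=B^2$. Divide $[N]$ into \emph{rows} of $T$ consecutive positions and \emph{blocks} of $B$ consecutive positions. Define partial maps on $[N]$ by
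\begin{align*}
\bl_j(IB+x)&=f_j(I)B+x&&(I\in\dom f_j,\ x\in[B]),\\
\sh(p)&=p+\lfloor p/B\rfloor&&(p\le N-B),\\
\mir(p)&=N-1-p,\qquad \dbl(p)=2p&&(p<N/2).
\end{align*}
Our frame is $[N]$ with the maps $\sh,\bl_0,\dots,\bl_k$, all of which are strictly increasing. The maps $\mir$ and $\dbl$ serve only to make it rigid.

\begin{lemma}
This frame is an $h'$-expander, with $h'>0$ independent of $T$.
\end{lemma}
\begin{proof}
Let $Z\subseteq[N]$. Let $Z_0$ be the set of residues modulo $B$ of which $Z$ contains more than half the positions, and let $\bar Z$ be the union of these residue classes. Put $e=|Z\triangle\bar Z|$. The maps $\bl_j$ give $\partial Z\ge he$.

For $I\le B-2$, the map $\sh$ adds $I$ to the residue of every position in block $I$. So any two distinct residues are joined by an $\sh$-edge, and $\partial Z\ge|Z_0|(B-|Z_0|)-2e$. Therefore
\[
\min(|Z|,N-|Z|)\le2|Z_0|(B-|Z_0|)+e\le2\,\partial Z+5e\le(2+5/h)\,\partial Z.\qedhere
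\]
\end{proof}

Fix the rule set of Lemma~\ref{lem:code} for these frames.

\subsection{The automaton}
A letter has several components. It may be flagged as a \emph{row start} or a \emph{row middle}. A row start may further be flagged as a \emph{block start}, a \emph{block middle} or an \emph{origin}. A letter also has a parity bit, a \emph{block label}, some work tracks, and a \emph{code letter} from $\Lambda$. Runs started at every position check that the parity bit alternates, so all cycles have even length.

A \emph{segment of order $T$} is a sequence of $N=T^4$ consecutive positions in which the flags mark the starts and middles of the rows and blocks of $[N]$, and the origin is position $0$. In addition, every position of block $I$ carries the block label that records:
\begin{itemize}
\item whether $I<B/2$, whether $I=B/2$, and whether $I=B-1$;
\item for each $j$, whether $I$ lies in $\dom f_j$ or $\ran f_j$, and whether it is the least or greatest element of $\dom f_j$;
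\item for each $j$, the sign of $\min\ran f_j-\min\dom f_j$, and whether the position $c_j:=(\min\dom f_j+\min\ran f_j)B/2$ is the start or the middle of block $I$.
\end{itemize}
A fixed one-tape Turing machine computes this label from $(T,I)$ in time polylogarithmic in $T$. Choose $T_0$ so that for $T\ge T_0$ it takes fewer than $T-1$ steps and the preceding lemmas apply.

\paragraph{Checking the shape}
We first force every cycle that contains a row start to be a concatenation of segments, each of an order $T\ge T_0$ that is a power of $2$.

A run that moves both heads along a row can check any regular condition on it. In this way we require exactly one middle flag in each row. From each row middle, another run moves the heads apart at equal speed and checks that they reach row starts simultaneously. It then moves them in parallel through two consecutive rows and checks that these have equal length. So all rows of the cycle have the same length $T$, with correct middles. The parallel run can also check any regular condition on two consecutive rows, read column by column.

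The work tracks of a row hold binary numbers $t,I_1,I_0,r$, a token in one column, and a configuration of the Turing machine. We impose the following conditions, all of which are regular.
\begin{enumerate}
\item The number $t$ is a power of $2$, at least $T_0$, and the same in consecutive rows. The numbers $I_1,I_0,r$ are less than $t$. From row to row, $(I_1,I_0,r)$ is incremented cyclically as a three-digit counter in base $t$.
\item The token is in the first column if $r=0$, and moves one column right when $r$ increases. It is in the last column exactly if $r=t-1$.
\item Block starts, block middles and origins are the starts of the rows with $r=0$, $r=t/2$ and $(I_1,I_0,r)=(0,0,0)$, respectively.
\item If $r=0$, the machine is in its initial configuration on input $(t,I_1,I_0)$, representing $I=I_1t+I_0$. Otherwise its configuration follows from that of the previous row. The block label is constant on each block, and equals the output shown in the row with $r=t-1$.
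\end{enumerate}
On a cycle the counter takes all values, so~(2) gives $t=T$. The cycle is then a concatenation of segments. Conversely, a cycle consisting of one segment has work tracks that pass these checks, and the checks visit each position $O(1)$ times.

\paragraph{Tracing the maps}
For each $g\in\{\sh,\bl_0,\dots,\bl_k,\mir,\dbl\}$ we add a run with a \emph{link state} $q_g$. In a segment, it will be in state $q_g$ exactly at the pairs $(p,g(p))$.
\begin{itemize}
\item For $\sh$, start with a link at the origin. Between links move both heads one step, and move the second head once more if the first has reached a block start. Stop when the second head reaches the next origin. This run also checks one more bit of each letter, which says whether the position is in $\ran\sh$.
\item For $\dbl$, start with a link at the origin. Between links move the first head one step and the second head two steps. Stop when the second head reaches the next origin.
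\item For $\mir$, start at position $N/2$ and move the first head one step back. Then link and move the heads apart, repeatedly. Stop after the link with the first head at the origin.
\item For $\bl_j$, start at $c_j$. Move the heads apart until the first is at the start of block $\min\dom f_j$. The second is then at the start of block $\min\ran f_j$. Whenever the heads are at the starts of blocks $I$ and $J$, proceed as follows. If $I\notin\dom f_j$, advance the first head by a block. Otherwise, if $J\notin\ran f_j$, advance the second head by a block. Otherwise move through both blocks in parallel, linking at each pair. Stop after the last block of $\dom f_j$.
\end{itemize}
When one head advances by a block, the other does not stand still. It moves at the same speed to the middle of its own block and back. Since the gaps in Lemma~\ref{lem:monotone} are bounded, every position occurs in $O(1)$ configurations of these runs.

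We record two features of the construction.
\begin{enumerate}
\item[(A)] In a segment of a word with a certificate, the letter at a position determines whether it lies in $\dom g$. For a frame map $g$, it also determines whether it lies in $\ran g$.
\item[(B)] Suppose that neither $u$ nor $v$ lies on a cycle with a row start. If $g$ is a frame map, the run from $(q_g,u,v)$ visits $(q_g,\nu^iu,\nu^iv)$ for all $i\ge0$. The run from $(q_{\dbl},u,v)$ visits $(q_{\dbl},\nu^iu,\nu^{2i}v)$ for all $i\ge0$.
\end{enumerate}

Finally, the automaton checks the code letters. It rejects in the link state of a frame map if the corresponding relation $R_j$ fails. At single positions it rejects clashes and, using~(A), violations of the conditions $\Lambda_j^\pm$. Its moves never depend on code letters. In a word with a certificate, the code letters of every segment form a valid labelling of its frame.

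\subsection{The lower bound}

\begin{proof}[Proof of Proposition~\ref{prop:aea}]
Take the sentence of this automaton. Given a large $n$, choose $T$ with $n/16<N\le n$. Let $\A_{a,b}$ be the cycle consisting of one segment of order $T$, with correct auxiliary components and code letters $\mu_{a,b}$. Include all configurations reached from initial ones, ignoring rejection, and pad to $n$ elements. The degree is bounded by a constant $d$, and only unary tuples depend on $(a,b)$. If $a\cap b=\emptyset$, this is a model.

Suppose that a model $\A'$ differs from $\A_{a,b}$ in at most $\eps dn$ tuples. We show that $a\cap b=\emptyset$ if $\eps$ is small. Let $U$ be the set of positions that lie in no modified tuple, so $|U|\ge(1-32\eps d)N$. If $p,g(p)\in U$, then the certificate of $\A'$ contains $(q_g,p,g(p))$. It contains no other $q_g$-configuration with first head at $p$, and no other with second head at $g(p)$. We call this \emph{uniqueness}.

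Colour each $p\in U$ by the segment of $\A'$ that contains it, if its cycle in $\A'$ has a row start. Otherwise colour $p$ by the length of its cycle.

\begin{claim}
If $g$ is a frame map and $p,g(p)\in U$, then $p$ and $g(p)$ have the same colour.
\end{claim}
\begin{proof}
If one of them lies in a segment, then by~(A) it has a $q_g$-partner, on the appropriate side, within that segment. By uniqueness, this partner is the other one. If neither lies in a segment, then~(B) and uniqueness show that $\nu^ip=p$ if and only if $\nu^ig(p)=g(p)$. So their cycles have equal length.
\end{proof}

By Lemma~\ref{lem:majority}, some colour class $U_1$ has at least $(1-\gamma)N$ positions, where $\gamma$ is as small as we wish when $\eps$ is small.

Suppose that its colour is a length $\ell$, which is even. Choose $p<N/2$ with $p,2p\in U_1$. By~(B) with $i=\ell/2$, the certificate contains $(q_{\dbl},\nu^{\ell/2}p,2p)$. Uniqueness gives $\nu^{\ell/2}p=p$, a contradiction.

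So $U_1$ lies in one segment. Its length is at least $(1-\gamma)N$, and at most $N+\eps dn$ because all its elements carry letters. Segment lengths are powers of $16$, so it has order $T$. Let $\pi(p)\in[N]$ be the position of $p\in U_1$ within this segment. By~(A) and uniqueness,
\[
\pi(g(p))=g(\pi(p))\qquad\text{whenever $p,g(p)\in U_1$ and $g$ is a frame map or $\mir$.}
\]
The frame maps are strictly increasing, so they preserve the sign of $\pi(p)-p$. For small $\gamma$, Lemma~\ref{lem:majority} gives a set $U_2\subseteq U_1$ of more than $(1-1/400)N$ positions on which this sign is constant. There is $p$ with $p,\mir(p)\in U_2$, and $\mir$ reverses the sign. Hence the sign is $0$, and $\pi$ is the identity on $U_2$.

The code letters of the segment are therefore a valid labelling that agrees with $\mu_{a,b}$ on $U_2$. Lemma~\ref{lem:code} gives $a\cap b=\emptyset$, and Lemma~\ref{lem:reduction} applies.
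\end{proof}

\section{On the testability of all $\exists^*\forall\exists\exists$-properties}\label{sec:test}

\begin{theorem}\label{thm:test}
For every signature and degree bound, every sentence with prefix $\exists^*\forall\exists\exists$ defines a property that has an $\eps$-tester with $O(1/\eps)$ queries.
\end{theorem}

Let $\W$ be a set of isomorphism types of connected structures with at most three elements, one of which is distinguished. An element $x$ of $\A$ is \emph{$\W$-satisfied} if the induced substructure $(\A[W],x)$ has a type in $\W$ for some set $W\ni x$. This can be decided with $O(1)$ queries. A structure is \emph{$\W$-satisfied} if all its elements are. The main step is the following repair lemma, whose constants depend only on the signature and $d$.

\begin{lemma}\label{lem:repair}
Suppose that at most $m$ elements of $\A\in C_d$ are not $\W$-satisfied. Then deleting $O(m+1)$ elements and modifying $O(m+1)$ tuples yields a $\W$-satisfied structure in $C_d$, possibly the empty one.
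\end{lemma}
\begin{proof}
Choose a witnessing set $W(x)$ for each satisfied $x$, and put $W(x)=\{x\}$ for all other $x$. The \emph{cells} are the non-empty subsets of the sets $W(x)$. Since each $\A[W(x)]$ is connected, every element lies in $O(1)$ cells. Call a tuple \emph{covered} if its set of entries is a cell. We ignore the other tuples until the end.

\begin{claim}
There is a graph $\G$ of bounded degree, with a subtree $\G_\omega$ of bounded size for each cell $\omega$, such that $\G_\omega\subseteq\G_{\omega'}$ whenever $\omega'\subseteq\omega$. Writing $\G_v=\G_{\{v\}}$, every node lies in $O(1)$ trees $\G_v$, every edge lies in at least one, and each $\G_v$ has a node $g_v$ that lies in no other $\G_u$.
\end{claim}
\begin{proof}
Let $\mathcal I$ be the bipartite inclusion graph between the cells of size $2$ (pairs) and those of size $3$ (triples). Consider a component with $t\ge1$ triples and $e$ pairs. Order its triples so that each one after the first shares a pair with an earlier one, and so brings at most one new element. Every triple is $W(x)$ for one of its elements $x$, and distinct triples have distinct $x$. The triples therefore cover at least $t$ elements. So at least $t-3$ of the later triples bring a new element, and with it two new pairs. Thus $e\ge2t-3$, and the cycle rank of the component is $3t-(t+e)+1\le4$.

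Let $\mathcal I_v$ be the subgraph induced by the cells that contain $v$. Let $L\ge2$ be a constant bounding its number of edges. While $\mathcal I$ has a cycle of length at most $L$, contract that cycle to a node. Here loops and double edges count as cycles. Each contraction lowers the cycle rank by one, so there are at most four in each component. The resulting graph has girth greater than $L$, and each of its nodes comes from $O(1)$ cells.

The image of $\mathcal I_v$ has at most $L$ edges, so it is a forest. Add a new node $g_v$ and join it to one node in each component of this forest. This gives the tree $\G_v$. For a pair $\omega$, let $\G_\omega$ be the image of the star formed by $\omega$ and the triples containing it. For a triple, let $\G_\omega$ be its image.
\end{proof}

\emph{Types.} Colour the nodes with $O(1)$ colours so that the nodes of each $\G_v$ have distinct colours. Colour the elements with $O(1)$ colours so that two elements get different colours if their trees meet, or if both share a cell with a common element. The \emph{card} of $v$ records:
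\begin{itemize}
\item the colour of $v$, and the coloured tree $\G_v$ with $g_v$ distinguished;
\item for each cell $\omega\ni v$, the subtree $\G_\omega$ and the structure $\A[\omega]$, with its elements named by their colours;
\item which cell is $W(v)$, and whether $v$ is satisfied.
\end{itemize}
The \emph{type} of an edge consists of the colours of its ends and the cards of those $v$ whose trees contain it. The two colours distinguish its two \emph{sides}. The \emph{type} of a node consists of its colour, the cards of those $v$ whose trees contain it, and the types of its edges. There are $O(1)$ possible types.

\emph{Regluing.} Let the vector $z$ count the nodes of each type. Every edge type has equally many half-edges on its two sides. These equations read $Mz=0$ for a fixed integer matrix $M$. Obtain $z^0$ from $z$ by setting to zero the count of each type that contains the card of an unsatisfied element. Then $\|z-z^0\|_1$ and $\|Mz^0\|_1$ are $O(m)$.

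Hoffman's bound~\cite{Hof52} says that the distance from a point to a non-empty polyhedron $\{y:Qy\le q\}$ is at most a constant, depending only on $Q$, times the largest violation of an inequality. The polyhedron $\{y:My=0,\ 0\le y\le z^0\}$ contains $0$. So it contains a point $z^1$ with $\|z^0-z^1\|_1=O(m)$. The cone $\{y\ge0:My=0\}$ is generated by a fixed finite set of integer vectors. Write $z^1$ as a non-negative combination of them and round the coefficients down. This gives an integer vector $z'$ with
\[
0\le z'\le z^0,\qquad Mz'=0,\qquad \|z-z'\|_1=O(m+1).
\]
Keep $z'_\tau$ nodes of each type $\tau$, and the edges between kept nodes. As $Mz'=0$, the loose half-edges at kept nodes can be matched, each to one of the same type on the opposite side. Call the result $\G'$. Kept nodes retain their old types, and only $O(m+1)$ nodes were deleted or rewired.

\emph{The new structure.} Fix a card. The nodes and edges of $\G'$ whose types contain it form, via their colours, a covering of the tree on the card. They are therefore a disjoint union of copies of that tree. The distinguished node of each copy is $g_v$ for an element $v$ with this card, and we call the copy $\G'_v$. The new universe is the set of $v$ for which $g_v$ was kept. Each card in the type of a node $g$ of $\G'$ \emph{names} exactly one new element $v$, namely the one with this card and $g\in\G'_v$.

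Let $v$ be a new element and let $\omega$ be a cell listed on its card. Take a node $g$ in the copy of $\G_\omega$ inside $\G'_v$. In the old graph, $g$ lies in the tree of an element with the same card as $v$, and hence in $\G_{\omega_0}$ for the corresponding cell $\omega_0$ of that element. The type of $g$ contains the cards of all elements of $\omega_0$. The elements that these cards name at $g$ form a \emph{new cell} $\omega'\ni v$. Give it the structure $\A[\omega_0]$, matching elements by colour.

We check that this is well defined. An edge at $g$ in the copy of $\G_\omega$ has the type of an old edge of $\G_{\omega_0}$. So its type contains all these cards, and they name the same elements at both of its ends. Hence $\omega'$ does not depend on $g$. Each of the cards lists $\omega_0$ with the same colours, structure and subtree, so starting from any other element of $\omega'$ gives the same result. Every non-empty subset of $\omega'$ is a new cell, obtained at $g$ from the corresponding subset of $\omega_0$, and carries the restricted structure. Finally, distinct cells on one card have distinct sets of colours.

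It follows that the structures on the new cells are consistent. The new cells containing $v$ correspond bijectively to the cells on its card, with isomorphic induced structures. In particular, $v$ is satisfied and has degree at most $d$.

Call $v$ \emph{firm} if no node was deleted or rewired in $\G_u$, for every $u$ that shares a cell with $v$, including $v$ itself. All but $O(m+1)$ elements are firm, and a firm element has exactly its old cells and covered tuples. Restore every uncovered tuple all of whose entries are firm. Such a tuple lies inside no new cell, so all elements remain satisfied. No firm element exceeds its old degree. The result differs from $\A$ only in tuples with an entry that is not firm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Let $\varphi=\exists\bar c\,\forall x\exists y\exists z\,\chi$. Consider a model $\A\in C_d$ with a witnessing tuple $\bar c$, whose set of entries is $C$. Its \emph{profile} is the set of isomorphism types of $(\A[C\cup Y],\bar c)$ with $|Y|\le2$. There are finitely many profiles. For a profile $\Theta$, let $\W_\Theta$ consist of the connected pointed structures $(W,x)$ with at most three elements such that
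\[
W\sqcup R\models\exists y\exists z\,\chi(\bar c,x,y,z)\qquad\text{for some }(R,\bar c)\in\Theta.
\]
We use two facts.
\begin{enumerate}
\item[(i)] In a model with profile $\Theta$, all but $O(1)$ elements are $\W_\Theta$-satisfied. Indeed, let $x$ be at distance more than $3$ from $C$, with witnesses $y,z$. The component of $x$ in $\A[C\cup\{x,y,z\}]$ avoids $C$, and the rest of this substructure has a type in $\Theta$.
\item[(ii)] The disjoint union of a model with profile $\Theta$ and a $\W_\Theta$-satisfied structure is a model. Indeed, each required $W\sqcup R$ occurs in it as an induced substructure.
\end{enumerate}
Call $\Theta$ \emph{feasible} for $n$ if it is the profile of some model with $n$ elements.

\begin{claim}
Let $\Theta$ be feasible for $n$. If $\A\in C_d$ has $n$ elements, of which at most $m$ are not $\W_\Theta$-satisfied, then $\A$ is within $O(m+1)$ tuples of a model.
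\end{claim}
\begin{proof}
The claim is immediate when $n=O(m+1)$. By Lemma~\ref{lem:repair}, we may thus assume that there are non-empty $\W_\Theta$-satisfied structures in $C_d$. Their sizes are closed under addition. If $g$ is their greatest common divisor, they include all multiples of $g$ from some threshold $K_0$ on. For each residue modulo $g$ that is the size of a model with profile $\Theta$, fix one such model. Let $K_1$ bound the sizes of the fixed models, and let $\A_0$ be the one with size congruent to $n$.

Delete $K_0+K_1$ elements of $\A$. This creates $O(1)$ further unsatisfied elements. Apply Lemma~\ref{lem:repair} to obtain $\A_1$. The number $n-|\A_1|-|\A_0|$ is a multiple of $g$ and at least $K_0$, so it is the size of a $\W_\Theta$-satisfied structure $\A_2$. Place $\A_0\sqcup\A_2$ on the $O(m+1)$ deleted elements. By~(ii), the result is a model.
\end{proof}

The tester uses two constants $c_1$ and $c_2$. If $n\le c_2/\eps$, it reads the whole input. Otherwise it samples $\lceil c_1/\eps\rceil$ elements. It accepts if, for some $\Theta$ feasible for $n$, all of them are $\W_\Theta$-satisfied. Feasibility is decided without queries.

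If the input is $\eps$-far from the property and $c_2$ is large, the claim gives $\Omega(\eps n)$ unsatisfied elements for each feasible $\Theta$. For large $c_1$, a union bound over the profiles shows that the tester rejects with probability at least $2/3$. By~(i), a model is rejected with probability $O(c_1/c_2)$, which is at most $1/3$ if $c_2$ is chosen large after $c_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prefix}]
The first part follows from~\cite{AKP21} and Theorem~\ref{thm:test}. Let $w$ have none of the listed forms. Then some $\exists$ in $w$ follows a $\forall$. If $w$ has only one $\forall$, at least three $\exists$ follow it. If $w$ has at least two, then some $\exists$ comes after the second or between the first two. So $w$ contains $\forall\exists\exists\exists$, $\forall\forall\exists$ or $\forall\exists\forall$ as a subsequence. Add dummy quantifiers to the sentence from Proposition~\ref{prop:short} or Proposition~\ref{prop:aea}.
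\end{proof}

\section{Conclusion}
First-order definability gives no asymptotic saving over reading the whole input, already for graphs of degree $3$. Over relational structures, the worst-case query complexity of each quantifier prefix is either constant or linear, and Theorem~\ref{thm:prefix} says which.

Our sentences for the three minimal hard prefixes use many relation symbols. We have not determined the shortest hard prefixes in the language of simple graphs alone. We also leave open whether forbidding a \emph{single} neighbourhood type, as studied in~\cite{AKP21}, can be hard to test.

\end{document}
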